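# The topology of real Milnor fibres and iterated links

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ordered family of $k$ polynomials on a real algebraic set has $2^k$ real Milnor fibres at each point. We determine exactly which Euler characteristics they can have, given which of them are empty. This sharpens the congruences of McCrory and Parusiński. We show that there is no further restriction on the homotopy types of the fibres, and we classify the fibres up to diffeomorphism at an isolated singular point. We also prove that a closed smooth manifold of positive dimension is homeomorphic to a $k$-fold iterated link if and only if its Euler characteristic is divisible by $2^k$.

## Introduction

Sullivan [Su] showed that the link of a point in a real algebraic set has even Euler characteristic. Coste and Kurdyka [CK1] showed that this number is generically constant mod 4 along an irreducible algebraic subset. McCrory and Parusiński [MP1, Theorem 2.8] extended both results to the iterated link of algebraic subsets $X_1,\dots,X_k$ of $X$:
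$$\chi(lk_x(X_1,\dots,X_k;X))\equiv0\pmod{2^k},$$
and the left side is generically constant mod $2^{k+1}$. Their proof uses the real Milnor fibres of an ordered family of polynomials $f=(f_1,\dots,f_k)$,
$$F_\gamma(x)=X\cap B(x,\varepsilon)\cap f^{-1}\big((-1)^{\gamma_1}\delta_1,\dots,(-1)^{\gamma_k}\delta_k\big),\qquad \gamma\in(\mathbb Z/2)^k.$$
Here the ball is closed and $0<\delta_k\ll\dots\ll\delta_1\ll\varepsilon\ll1$. If $f_i\ge0$ defines $X_i$, then $F_0(x)$ is the iterated link localized at $x$, and the other fibres are empty.

The strongest later form of this theorem that we know in the literature comes from the theory of algebraically constructible functions [MP2], [PS], [CK2], which also underlies the obstructions of [MP3]. For links it says that $2^{-k}\chi$ is a sum of signs of polynomials in $x$. For arbitrary $f$ it says that $\gamma\mapsto\chi(F_\gamma)$ is an integer combination of characters of $(\mathbb Z/2)^k$.

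We show that more is true. Let $C$ be the set of $\gamma$ with $F_\gamma\neq\emptyset$. Then
$$\chi(F_\gamma)=\sum_A m_A\,2^{\operatorname{codim}A}\,\mathbf 1_A(\gamma),\qquad m_A\in\mathbb Z,\tag{$*$}$$
where $A$ runs over the affine subspaces *contained in $C$*. If $c$ is the least codimension of such a subspace through $\gamma$, then $\chi(F_\gamma)$ is divisible by $2^c$ and generically constant mod $2^{c+1}$ (Theorem 1.3). The case $C=\{0\}$ is the theorem of McCrory and Parusiński. For other $C$ the gain can be unbounded: in Example 1.4 algebraic constructibility gives divisibility only by 4, whereas $c\ge k/4$.

Most of the paper concerns the converse (Theorem 3.3 and Corollary 3.4).

- Any $2^k$ finite complexes satisfying $(*)$ are the homotopy types of the real Milnor fibres of some $f$.
- At an isolated singular point, we determine exactly which $2^k$-tuples of compact manifolds with boundary occur, in every dimension.
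- A closed smooth manifold of positive dimension is homeomorphic to a $k$-fold iterated link if and only if $2^k$ divides its Euler characteristic. It need not bound.

The models for these results are the theorems of Akbulut and King [AK] that interiors of compact manifolds are nonsingular algebraic sets and that bounding manifolds are links of isolated singularities. Our method is to cut and paste the fibres of a non-proper regular map over an arbitrary semialgebraic subset of the base, leaving the other fibres unchanged. Such a subset is usually not defined by the sign of one polynomial, and we overcome this with the commutator trick of Barrington [Ba].

## 1. The Euler characteristic of real Milnor fibres and counting functions

### 1.1. Generic fibres

Let $T$ be an irreducible real algebraic set and $K=\mathbb R(T)$. A quasi-projective $K$-scheme $V$ can be specialized at generic $t\in T$, that is, outside a proper algebraic subset. We write $V_t$ for the set of real points of the specialization. All statements about $V_t$, or about the real points of $V$, are meant for generic $t$. A first-order statement with parameters in $K$ holds for generic $t$ if and only if it holds in every real closed field containing $K$. For this and other basic facts see [BCR].

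To *shrink* an affine scheme is to remove a hypersurface without real points. Any closed subscheme without real points can be removed in this way, using the sum of the squares of its equations. A *family* is a smooth affine $K$-scheme of pure dimension. By shrinking, smoothness need only be checked at real points, and rational functions without real poles may be treated as polynomials. We discard components without real points, so identities on a family can also be checked at real points.

Let $S_t\subset\mathbb R^n$ be closed sets depending semialgebraically on $t$, and let $\mu(t,x)$ be semialgebraic and locally bounded on each $S_t$. Then
$$\mu\le\Lambda=c\,(1+|x|^2)^N\quad\text{for some positive }c\in K\text{ and some }N.\tag{1.1}$$
Indeed, the supremum of $\mu$ over $|x|^2\le R$ satisfies a nonzero polynomial equation over $K[R]$, which gives $N$. The best constant is then a semialgebraic function of $t$, and is bounded in the same way. We refer to (1.1) by saying that $\Lambda$ is a *large polynomial*.

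### 1.2. Counting functions

The *counting function* of a finite $K$-scheme $L$ is $\nu_L(t)=\#L_t$. It is generically constant mod 2. For semialgebraic $C\subset T$, let $J^+(C)$ be the set of counting functions vanishing off $C$, and let $J(C)$ be the group they generate. We identify functions which agree generically.

**Proposition 1.1.** *If $V$ is a quasi-projective $K$-scheme with $V_t=\emptyset$ for $t\notin C$, then $t\mapsto\chi_c(V_t)$ belongs to $J(C)$.*

*Proof.* We use Morse theory, as in [CK2]. By additivity and induction on dimension, assume that $V$ is smooth. Let $\bar V$ be a smooth projective compactification. Since $V_t$ is dense in $\bar V_t$, the latter is empty off $C$. By induction again it suffices to treat $\bar V$, which we replace by an affine open subset with the same real points.

A general linear function on this subset has a finite étale critical scheme $L$, with Hessian determinant $h\in K[L]^*$. Then
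$$\chi(\bar V_t)=\sum_{z\in L_t}\operatorname{sgn}h(z)=\nu_{L[\sqrt h]}(t)-\nu_L(t).\qquad\square$$

For $C\subset(\mathbb Z/2)^n$, let $J(C)$, respectively $J^+(C)$, consist of the integer, respectively non-negative integer, combinations of the functions $2^{\operatorname{codim}A}\mathbf 1_A$, where $A\subset C$ is an affine subspace. For $\gamma\in C$ put
$$c(C,\gamma)=\min\{\operatorname{codim}A:\gamma\in A\subset C\}.$$
Regard $2^{\operatorname{codim}A}\mathbf 1_A$ as a function on the orthants of $\mathbb R^n$. It counts the real solutions of a system $z_j^2=\pm t^{a_j}$, with one monomial for each equation of $A$. The next lemma is a converse to this observation.

**Lemma 1.2.** *Let $Y$ be irreducible and let $L$ be a finite scheme over $\mathbb R(Y\times\mathbb R^n)$. For generic $y\in Y$ put*
$$\nu(y,\gamma)=\nu_L\big(y,(-1)^{\gamma_1}\delta_1,\dots,(-1)^{\gamma_n}\delta_n\big),\qquad0<\delta_n\ll\dots\ll\delta_1\ll1.$$
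*Suppose that $\nu(y,\gamma)=0$ for $\gamma\notin C$.*

(i) *If $Y$ is a point, then $\nu\in J^+(C)$.*

(ii) *For $\gamma\in C$, the function $2^{-c(C,\gamma)}\nu(\cdot,\gamma)$ is generically a sum of signs of polynomials on $Y$.*

*Proof.* Put $K_0=\mathbb R(Y)$. We may take $L$ to be a finite field extension of $K_0(t_1,\dots,t_n)$. For an ordering $\alpha$ of $K_0$, let $(\alpha,\gamma)$ be the ordering in which $t_i$ has sign $(-1)^{\gamma_i}$ and is infinitesimal over $K_0(t_1,\dots,t_{i-1})$. The value of $\nu(\cdot,\gamma)$ at $\alpha$ is the number of extensions of $(\alpha,\gamma)$ to $L$. Each extension is compatible with exactly one extension $w$ of the lexicographic valuation, so we may count separately for each $w$.

The residue field $L_0$ of $w$ is finite over $K_0$, and the value group is free of rank $n$. Choose $\pi_1,\dots,\pi_n\in L$ whose values form a basis, and write $t_i=u_i\prod_j\pi_j^{e_{ij}}$ with units $u_i$. By the Baer–Krull theorem, an ordering compatible with $w$ is given by an ordering $\beta$ of $L_0$ and an arbitrary choice of signs for the $\pi_j$.

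Let $B$ be the image of the matrix $(e_{ij})$ mod 2, and let $r$ be its codimension. Let $u(\beta)\in(\mathbb Z/2)^n$ record the signs of the residues of the $u_i$. The contribution of $w$ is
$$2^r\sum_{\beta\mid\alpha}\mathbf 1_{A_\beta}(\gamma),\qquad A_\beta=u(\beta)+B.$$
Every $A_\beta$ lies in $C$, which proves (i).

For (ii) put $c=c(C,\gamma)$ and $\varphi(\beta)=2^{r-c}\mathbf 1_{A_\beta}(\gamma)\in\mathbb Z$. By Becker and Bröcker [BB], a continuous integer function on the orderings of a field is the signature of a quadratic form if its sum over each finite fan $\mathcal F$ is divisible by $|\mathcal F|$. A finite fan is an affine space over $\mathbb Z/2$ on which signs of field elements are affine functions. Thus $\beta\mapsto A_\beta$ is an affine map from $\mathcal F$ to $(\mathbb Z/2)^n/B$, say of rank $\rho$.

Suppose that $\varphi|_{\mathcal F}\ne0$. The union of these $A_\beta$ is an affine subspace of $C$ through $\gamma$, so $r-\rho\ge c$. Therefore $\sum_{\mathcal F}\varphi=2^{r-c-\rho}|\mathcal F|$ is divisible by $|\mathcal F|$, and $\varphi$ is the signature of a form over $L_0$. By Knebusch's trace formula [Sc, Chapter 3], $\alpha\mapsto\sum_{\beta\mid\alpha}\varphi(\beta)$ is the signature of its transfer to $K_0$. Diagonalizing the transfer gives (ii). $\square$

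### 1.3. Real Milnor fibres

**Theorem 1.3.** *Let $f_1,\dots,f_k$ be polynomials on a real algebraic set $X$, and let $C\subset(\mathbb Z/2)^k$.*

(i) *Suppose that $F_\gamma(x)=\emptyset$ for $\gamma\notin C$. Then $\gamma\mapsto\chi(F_\gamma(x))$ belongs to $J(C)$. In particular, for $\gamma\in C$ and $c=c(C,\gamma)$, the number $\chi(F_\gamma(x))$ is divisible by $2^c$.*

(ii) *Suppose that this hypothesis holds for generic $x$ in an irreducible algebraic subset $Y$ of $X$. Then $2^{-c}\chi(F_\gamma(x))$ is generically a sum of signs of polynomials on $Y$. In particular $\chi(F_\gamma(x))$ is generically constant mod $2^{c+1}$.*

(iii) *Let $X\to Y$ be a regular map with compact fibres $X_y$, with $Y$ irreducible. The same statements hold for the sets $X_y\cap f^{-1}((-1)^{\gamma_1}\delta_1,\dots,(-1)^{\gamma_k}\delta_k)$.*

*Proof.* A nonzero polynomial in the $\delta_i$ does not vanish for $0<\delta_k\ll\dots\ll\delta_1\ll1$. So (iii) follows from Proposition 1.1 over $Y\times\mathbb R^k$ and Lemma 1.2.

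For (i) and (ii), where $Y=\{x\}$ in case (i), add a first parameter $t_0=\varepsilon^2$. Consider the compact algebraic sets
$$\widetilde F=\{(z,w)\in X\times\mathbb R:f(z)=t,\ |z-x|^2+w^2=t_0\},\qquad\partial F=\widetilde F\cap\{w=0\}.$$
Then $2\chi(F_\gamma)=\chi(\widetilde F)+\chi(\partial F)$. For small parameters, ordered as above, both sets are empty unless the sign vector lies in $\{0\}\times C$. Apply Proposition 1.1 and Lemma 1.2 with $n=k+1$. Since $\{0\}\times A$ has codimension one more than $A$, the factor 2 cancels. $\square$

**Example 1.4.** Let $k=2n$, regard each $\gamma_i$ as the integer 0 or 1, and put
$$P(\gamma)=\sum_{i=1}^n\gamma_i\gamma_{n+i}-1,\qquad C=\{P\neq0\}.$$
The function $4P$ is an integer combination of characters, vanishes off $C$, and equals $-4$ at 0. So algebraic constructibility allows $\chi(F_0)=-4$.

However, $c(C,0)\ge n/2$. To see this, suppose that a linear subspace $A\subset C$ has codimension $c<n/2$. The space $\{u:(u,0)\in A\}$ projects isomorphically onto some set $I$ of at least $n-c>c$ coordinates. Hence there is a nonzero $(0,v)\in A$ with $v$ supported in $I$. Choose $i$ with $v_i=1$, and choose $(u,0)\in A$ with $u|_I$ the $i$-th basis vector. Then $P(u,v)=0$, a contradiction.

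## 2. Cutting and pasting in algebraic families

### 2.1. Exchanges

Let $M$ and $\Sigma$ be compact smooth manifolds of dimensions $d\ge1$ and $d-1$. Let $e_1,e_2:\Sigma\times[-1,1]\to M$ be disjoint embeddings, with $e_i^{-1}(\partial M)=\partial\Sigma\times[-1,1]$. Cut $M$ along both hypersurfaces $e_i(\Sigma\times0)$, and glue the negative side of each to the positive side of the other. We call this reversible operation an *exchange*. The next lemma is in the spirit of [KKNO], but no auxiliary manifold is added to the two sides.

**Lemma 2.1.** *Let $M,M'$ be nonempty compact $d$-manifolds with $\chi(M)=\chi(M')$.*

(i) *If $\partial M=\partial M'$, possibly empty, and $M\cup_\partial M'$ bounds, then $M$ and $M'$ are related by a sequence of exchanges with $\Sigma$ closed.*

(ii) *If both boundaries are nonempty, then $M$ and $M'$ are related by a sequence of exchanges.*

*Proof.* (i) Write $[M]$ for the class of $M$ under exchanges with $\Sigma$ closed. For $0<a<d$ let $\mathcal E_a$ be connected sum with $S^a\times S^{d-a}$, and let $\mathcal E_0=\mathcal E_d$ be disjoint union with $S^d$. A summand can be moved anywhere by an exchange along $S^{d-1}$. So these are well-defined commuting operators on classes.

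Let $N'$ be obtained from $N$ by surgery on $S^i\times D^{d-i}$, with $0\le i<d$. Exchanging this piece with a trivially embedded $D^{i+1}\times S^{d-i-1}$ performs both surgeries. Hence
$$[N]=\mathcal E_i[N'].$$
If the first surgery is also trivial, we get $\mathcal E_i\mathcal E_{i+1}=1$. Thus $\mathcal E_i=\mathcal E_0^{(-1)^i}$, and $\mathcal E_0^2=1$ if $d$ is odd.

A connected cobordism $W$ from $M$ to $M'$, relative to the boundary, has a handle decomposition with indices between 1 and $d$. Therefore $[M']=\mathcal E_0^{\chi(W,M)}[M]$. If $d$ is even, then $2\chi(W,M)=\chi(M')-\chi(M)=0$. If $d$ is odd, we make $\chi(W,M)$ even by replacing $W$ with $W\#\mathbb{RP}^{d+1}$ if necessary.

(ii) For $d=1$, an exchange absorbs a circle into an arc. Let $d\ge2$, and consider classes of manifolds with nonempty boundary under all exchanges. Let $\mathcal B_j$, $0\le j<d$, attach a trivial $j$-handle. Using exchanges along $D^{d-1}$, we see as before that these are commuting operators.

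We claim that $[N\cup h]=\mathcal B_j[N]$ for every handle $h$ of index $j<d$. For $j>0$, let $\Sigma=S^{j-1}\times D^{d-j}$ be its attaching region. Attach a collar $\Sigma\times[0,1]$ along a disjoint trivial copy of $\Sigma$ in $\partial N$, and exchange this collar with $h$. Since collars do not change the diffeomorphism type, the claim follows.

A cancelling pair of handles now gives $\mathcal B_j\mathcal B_{j+1}=1$. So
$$[M]=\mathcal B_0^{\chi(M)-1}[D^d]$$
whenever $M$ can be built without $d$-handles, that is, has no closed component. The invertible operator $\mathcal B_{d-1}$ removes an open disc, and the hole can be moved to any component by an exchange. Hence the formula holds for every $M$ with nonempty boundary. $\square$

### 2.2. Nash manifolds

An *exhaustion* of a Nash manifold $P$ is a proper semialgebraic $C^2$ function $r\ge0$. The *core* of $P$ is the compact manifold $\{r\le R\}$ for large $R$. Its interior is diffeomorphic to $P$.

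The core does not depend on $r$, up to diffeomorphism. Indeed, two exhaustions $r,r'$ both eventually increase along any semialgebraic curve going to infinity. By curve selection, the critical values of $(1-s)r+sr'$ are therefore bounded uniformly for $s\in[0,1]$.

We use the following results.

- **(N1)** A semialgebraic family of Nash manifolds is Nash trivial over each piece of a finite partition of its base into Nash manifolds [CS].
- **(N2)** Nash manifolds with diffeomorphic cores are Nash diffeomorphic. A semialgebraic $C^2$ manifold is semialgebraically $C^2$ diffeomorphic to a Nash manifold that is closed in some $\mathbb R^n$. Semialgebraic $C^2$ maps between Nash manifolds can be approximated by Nash maps in the semialgebraic Whitney $C^2$ topology [Sh, Chapters II, III, VI].

Nash data become algebraic at the cost of being repeated $2^m$ times.

**Lemma 2.2.** *Let $U\subset\operatorname{Reg}T$ be open and semialgebraic, let $S$ be a Nash manifold, and let $\Phi:U\times S\to\mathbb R^q$ be a Nash map. There is a family $E$ with $E_t=\emptyset$ for $t\notin U$ and $E_t\cong S\times\{0,1\}^m$ for $t\in U$, on which $\Phi$ is polynomial. Moreover there are polynomials $y_1,\dots,y_m$ on $E$ such that, on the sheet $\eta$, the sign of $y_j$ is $(-1)^{\eta_j}$, and $|y_j|$ does not depend on $\eta$.*

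*Proof.* Include among the components of $\Phi$ the coordinates of $T$ and of a closed embedding of $S$. By the Artin–Mazur theorem [BCR, 8.4.4], $U\times S$ is Nash diffeomorphic to an open, Zariski dense subset $E'$ of a nonsingular algebraic set $E''$ on which $\Phi$ is polynomial. Remove from $E''$ the part over the Zariski closure of $\overline U\setminus U$, and embed the rest as an algebraic set. Then $E'$ is also closed in $E''$.

Mostowski's separation theorem [Mo], [BCR, §2.7] gives a function which is positive on $E'$ and negative on $E''\setminus E'$, built from polynomials by ring operations and square roots of positive functions. Write it as $Q_m$, where each $Q_j$ is a polynomial in $x,\sqrt{Q_1},\dots,\sqrt{Q_{j-1}}$, and $Q_j>0$ for $j<m$. Define $E$ over $E''$ by
$$y_j^4=Q_j(x,y_1^2,\dots,y_{j-1}^2),\qquad j=1,\dots,m.\qquad\square$$

### 2.3. Polynomials with one real root

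A morphism which is an embedding on real points need not be a closed immersion. We must correct this before gluing.

Call a monic real polynomial *unireal* if it has exactly one real root and this root is simple. For $p$ monic of odd degree $n$, put
$$p_\lambda=p+\lambda p'+\lambda^2p''+\cdots.$$
This is a classical variation-diminishing transform. We need two of its properties.

(a) *If $p$ has only one distinct real root, then $p_\lambda$ is unireal for all $\lambda>0$.* The derivative of $e^{-y/\lambda}p_\lambda$ is $-\lambda^{-1}e^{-y/\lambda}p$. So this function increases from $-\infty$ until the root of $p$, and then decreases to 0.

(b) *For any $p$, the polynomial $p_\lambda$ is unireal for large $\lambda$, locally uniformly in $p$.* This holds because $\lambda^{-n}p_\lambda(\lambda y)$ tends to $(y^n)_1$, and being unireal is an open condition.

**Lemma 2.3.** *Let $D$ be a closed subscheme of an affine $K$-scheme $V$. A monic polynomial of odd degree over $K[D]$ which is unireal on $D_t$ extends to one over $K[V]$ which is unireal on $V_t$.*

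*Proof.* Let $p$ be any monic extension, and let $h$ be the sum of the squares of equations of $D$. For a large polynomial $\Lambda$, the extension $p_{\Lambda h}$ is unireal, by (a) near $D_t$ and by (b) elsewhere. $\square$

**Lemma 2.4.** *Let $a,b:Z\to V$ be morphisms of families such that $a\sqcup b:Z_t\sqcup Z_t\to V_t$ is a proper smooth embedding. There are morphisms of affine $K$-schemes $Z^*\to Z$ and $V^*\to V$, étale at real points and bijective on them, such that $a\sqcup b$ lifts to a closed immersion $Z^*\sqcup Z^*\to V^*$.*

*Proof.* Embed $W=Z\sqcup Z$ in $V\times\mathbb A^n$ as a graph. Let $I$ be its ideal, and let $(x,y)$ be the coordinates.

Consider maps $G=P/Q$ on $V'\times\mathbb A^n$, where $V'$ is obtained from $V$ by adjoining roots of finitely many polynomials that are unireal on $V_t$. We identify $V'_t$ with $V_t$. Call $G$ *admissible* if

- $P$ is an $n$-tuple of elements of the ideal generated by $I$;
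- $Q>0$ at real points;
- $D_yG$ extends continuously to $V_t\times(\mathbb R^n\cup\infty)$.

Admissible maps form a $K[V]$-module. Call $G$ *positive at $x$* if the symmetric part of $D_yG(x,y)$ is positive definite for all $y\in\mathbb R^n\cup\infty$. This condition is open in $x$, and it implies that $G(x,\cdot)$ is a diffeomorphism of $\mathbb R^n$.

We show by Noetherian induction that for every reduced closed $D\subset V$ some admissible map is positive on $D_t$. For $D=\emptyset$ take $G=0$.

*Step 1: the generic point.* Let $\xi$ be a generic point of $D$, with residue field $\kappa$. Over each real closure of $\kappa$, the fibre $W_\xi$ has at most one real point, and such a point is isolated and reduced. The number of real embeddings of a finite extension has the parity of its degree. So $W_\xi$ has at most one closed point with formally real residue field, and this field is $\kappa[\rho]/(p)$, with $p$ unireal over every real closure. Let $y_0\in\kappa[\rho]^n$ be the coordinates of this point. If there is no such point, put $p=\rho$ and $y_0=0$.

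By the real Nullstellensatz, the ideal of the rest of $W_\xi$ contains a polynomial $1+\sum g_i^2$. Thus $(1+\sum g_i^2)(y-y_0)$ lies in the ideal of $W_\xi$ over $\kappa[\rho]/(p)$.

Choose a suitable $s\in K[V]$, nonzero at $\xi$ and zero on the other components of $D$. Rescale $\rho$ by a power of $s$, clear denominators, and lift to $V$. We obtain

- a monic $p\in K[V][\rho]$, unireal on $D_t\cap\{s\ne0\}$ and equal to a power of $\rho$ where $s=0$;
- $\ell=s^{2j}y-\ell_0$, with $\ell_0\in K[V][\rho]^n$;
- $Q_1=s^{2j}+{}$a sum of squares in $K[V][y]$;
- an $n$-tuple $P_1$ in $I[\rho]$, with $P_1=Q_1\ell$ wherever $x\in D_t$, $s\ne0$ and $p=0$.

*Step 2: an admissible approximation.* Since $W_t\to V_t$ is proper, there is a non-negative $\phi\in I$ with $\phi\ge|y|^2$ for large $|y|$, locally uniformly in $x$. By the Łojasiewicz inequality with parameters, we may take the sum of the squares of generators of $I$, times a power of $1+|y|^2$.

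For $x\in D_t$ and $0\le\delta\le1$, let $\rho_\delta(x)$ be the real root of $p_\delta$. It is continuous in $(x,\delta)$, and it is simple for $\delta>0$ by (a). For $\delta>0$ substitute $\rho=\rho_\delta$ and put
$$Q=\delta+Q_1+\phi^e,\qquad N_\delta=P_1-(\delta+Q_1)\ell,$$
$$H_\delta=s^{4j+2}\,\frac{P_1+\phi^e\ell}{Q}=s^{4j+2}\Big(\ell+\frac{N_\delta}{Q}\Big).$$
Locally in $x$ we have $Q\ge\mathrm{const}\cdot s^{2j}(1+\phi^e)$. The quotient rule therefore gives
$$|D_yH_\delta-s^{6j+2}\mathrm{Id}|\le\mathrm{const}\cdot s^2\|N_\delta\|\,\frac{(1+|y|)^{e_0}}{1+\phi^e}.$$
Here $\|N_\delta\|$ is the norm of the coefficients of $N_\delta$ as a polynomial in $y$, and $e_0$ does not depend on $e$. Fix $e>e_0$. Since $s^2N_0=0$ on $D_t$, the left side tends to 0 with $\delta$, uniformly in $y$ and locally uniformly on $D_t$.

By induction there is an admissible $G_1$ which is positive on $D_t\cap\{s=0\}$. For a large polynomial $\Lambda$, the matrix $D_yG_1+\Lambda s^{6j+2}\mathrm{Id}$ has positive definite symmetric part on $D_t\times(\mathbb R^n\cup\infty)$. Hence $G_1+\Lambda H_\delta$ is positive on $D_t$ when $\delta=1/\Lambda'$ for a large polynomial $\Lambda'$.

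Now $\Lambda'\rho_\delta$ is the root of a monic polynomial over $K[D]$ which is unireal on $D_t$. Extend this polynomial by Lemma 2.3 and adjoin its root. This defines $H_\delta$ over all of $V_t$. Since $Q\ge\delta(1+\phi^e)$, the quotient rule shows that $D_yH_\delta\to s^{6j+2}\mathrm{Id}$ as $|y|\to\infty$, locally uniformly in $x$. So $H_\delta$ is admissible, and the induction is complete.

*Step 3: conclusion.* Take $G=P/Q$ positive on $V_t$, and let $V_1=\{P=0\}\subset V'\times\mathbb A^n$. The map $V_1\to V$ is étale at real points and bijective on them. If $V'$ is defined by polynomials $p_i$, then $V_1$ contains the closed subscheme $Z_a\sqcup Z_b$, where $Z_a$ and $Z_b$ are obtained from $Z$ by adjoining roots of the $a^*p_i$ and the $b^*p_i$ respectively.

By Lemma 2.3, extend to $V_1$ the polynomial which is $b^*p_i$ on $Z_a$ and $a^*p_i$ on $Z_b$. Adjoining the roots of these extensions gives $V^*$, with $Z^*=Z_a\times_ZZ_b$. $\square$

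### 2.4. Regluing

*Regluing data* on a manifold $P$ consist of a proper embedding $a\sqcup b:Z\sqcup Z\to P$ of codimension one, transverse vector fields $v_a,v_b$ along $a,b$, and a nowhere zero function $g$ on $Z$. To *reglue* $P$, cut it along both hypersurfaces and join the side $\pm$ of $a(z)$ to the side $\pm\operatorname{sgn}g(z)$ of $b(z)$.

For Nash data, an exhaustion $r$ with $ra=rb$ induces regluing data on the core. These do not depend on $r$, by the argument of Section 2.2 applied to both $P$ and $Z$.

A *marking* of a family $V$ is a morphism $\psi:V\to\mathbb A^q$ which has a limit at each end of $V_t$.

**Proposition 2.5.** *Let $V$ and $Z$ be families, with regluing data defined by polynomials over $K$. There is a family $V'$ such that the core of $V'_t$ is the reglued core of $V_t$. If $Z_t$ is compact and $V$ is marked, then $V'$ has a marking with the same limits at corresponding ends.*

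*Proof.* By Lemma 2.4, assume that $a\sqcup b$ is a closed immersion. Form the pinched scheme [Fe]
$$V_0=\operatorname{Spec}\{h\in K[V]:ha=hb\}.$$
It is of finite type by the Artin–Tate lemma. The map $V\to V_0$ is finite, and is an isomorphism off $Z$. At a real point of $Z$ the completed local ring is $\widehat{\mathcal O}_Z[[x_a,x_b]]/(x_ax_b)$. After shrinking, $V_0$ is a local complete intersection in some $\mathbb A^n$.

We make it a global complete intersection. Its conormal module is projective, so it is pulled back from the smooth affine scheme $\mathrm{Gr}$ of idempotent matrices. Embed $V_0$ in $\mathbb A^n\times\mathrm{Gr}$ as a graph. Its normal bundle is now the restriction of a bundle on $\mathbb A^n\times\mathrm{Gr}$. In the total space $N$ of a complementary bundle, $V_0$ has free conormal module. Lift a basis to $\sigma:N\to\mathbb A^c$. By Nakayama's lemma, $\sigma$ generates the ideal of $V_0$ once we remove from $N$ a hypersurface disjoint from $V_0$. Embed $N$ as a closed subscheme of an affine space, and put $r=|x|^2$.

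Along $Z$, the differential $d\sigma$ has corank one, with kernel $TZ\oplus\langle v_a,v_b\rangle$. Extend $g,v_a,v_b$ to $N$, and put $\tau=g\,v_av_b\sigma$. Since the double points are ordinary, $\tau$ spans the cokernel of $d\sigma$ along $Z$. Hence
$$\{(x,\lambda)\in N_t\times\mathbb R:\sigma(x)=\lambda\tau(x)\}$$
is nonsingular along $\lambda=0$. On it, $\lambda$ is a Morse–Bott function along $Z_t$. Its normal Hessian vanishes on $(v_a,v_a)$ and $(v_b,v_b)$, and equals $1/g$ on $(v_a,v_b)$.

Next we control the deformation at infinity. Let $R$ exceed the critical values of $r$ on $V_t$ and $Z_t$. The slice $r=R$ of the above set is proper over the $\lambda$-line and nonsingular along $\lambda=0$. By Sard's theorem there is a semialgebraic $\lambda_0(t,R)>0$ such that the equations $\sigma=\lambda\tau$, $r=R$ are regular on $N_t$ for $0<\lambda\le\lambda_0$. Choose $e$, independent of $t$, such that $(1+R)^{-e}\le\lambda_0$ for $R\ge R_1(t)$. Put
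$$V^\lambda=\{\sigma=\lambda(1+r)^{-e}\tau\}.$$
For $0<\lambda\le1$, the part $r\ge R_1$ of $V_t^\lambda$ is nonsingular and contains no critical point of $r$.

On the compact part $r\le R_1$, the Morse–Bott lemma gives coordinates $Z_t\times\mathbb R^2$ on the total space, compatible with the boundary, in which $\lambda=gx_ax_b$. So for small $\lambda>0$, the manifold $V_t^\lambda\cap\{r\le R_1\}$ is the reglued core. By (1.1), choose $\lambda\in K$ with $0<\lambda\le1$ such that the equations of $V_t^{\lambda'}$ are regular for all $0<\lambda'\le\lambda$. The core is constant in this range, by Ehresmann's theorem. Take $V'=V^\lambda$.

Finally let $Z_t$ be compact and let $\psi$ be a marking. Replace $\psi$ by $\psi h/(1+h)$, where $h\ge0$ vanishes on $Z\sqcup Z$ and tends to infinity on $V_t$. The limits are unchanged, and $\psi$ now descends to $V_0$ and extends to $N$. Decrease $\lambda_0$ so that, on the slice $r=R$, the values of $\psi$ stay within $1/R$ of $\psi(V_{0,t}\cap\{r=R\})$. Then $\psi$ approaches the finite set of limits as $r\to\infty$, uniformly in $\lambda\in[0,1]$. By connectedness each end keeps its limit. $\square$

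### 2.5. Exchanges over a semialgebraic set

**Proposition 2.6.** *Let $V$ be a family, and suppose that $V_t$ has core $M$ for $t$ in a semialgebraic set $U\subset T$. Let $M'$ be obtained from $M$ by an exchange along $\Sigma$. There is a family $V'$ such that $V'_t$ has core $M'$ for $t\in U$, and the same core as $V_t$ for $t\notin U$. If $\Sigma$ is closed, markings are preserved as in Proposition 2.5.*

*Proof. Step 1: five collars.* Add to $e_1,e_2$ three thin collars $e_3,e_4,e_5$ parallel to $e_1$, with $e_3$ and $e_4$ adjacent and oppositely directed. The exchange along $e_3,e_4$ only reverses the slab between them. So $M'$ is obtained by cutting along all five hypersurfaces and gluing by the even permutation $\pi=(12)(34)$.

Make these data semialgebraic of class $C^2$ and products near the boundary, and attach infinite collars. By (N2) we get Nash manifolds $P,S$ with cores $M,\Sigma$, and disjoint proper Nash embeddings $e_i:S\times[-1,1]\to P$. A close approximation of a proper embedding differs from it by a semialgebraic $C^2$ diffeomorphism of $P$. So there is still an exhaustion $r$ for which $re_i(z,u)$ depends only on $z$, and which recovers the given data on the core.

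By (N1) and (N2), after removing from $U$ a set of dimension less than $\dim T$, the set $U$ is open in $\operatorname{Reg}T$ and there is a Nash trivialization $\theta_t:P\to V_t$ over $U$.

Apply Lemma 2.2 to $S\times(-1,1)^2$, with coordinates $(z,u,u')$. Let $\Phi$ consist of these coordinates, the maps $\theta_te_i(z,u)$ and $\theta_te_i(z,u')$, and their derivatives in $u$ and $u'$. We get a family $E$ with sheets $\eta\in\{0,1\}^m$. Replacing $y_j$ by $y_j/(1+y_j^2)$, we may assume that $|y_j|\le1$. We shall apply $\pi$ on one sheet and the identity on all the others.

*Step 2: Barrington's trick.* There are transpositions $(p_i\,q_i)\in S_5$ and indices $j_i$, for $1\le i\le l$, such that
$$\prod_{i=1}^l(p_i\,q_i)^{\eta_{j_i}}=\begin{cases}\pi&\text{if }\eta=(1,\dots,1),\\1&\text{otherwise.}\end{cases}\tag{2.1}$$
Indeed, the permutations $\pi$ which admit such a word form a subgroup, and this subgroup is $S_5$ if $m=1$. The commutator of a word for $\alpha$ in $\eta_1,\dots,\eta_{m-1}$ and a word for $\beta$ in $\eta_m$ is a word for $[\alpha,\beta]$. Since $A_5$ is perfect, the subgroup always contains $A_5$.

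*Step 3: separating the sheets.* Choose successively large polynomials $c_1,\dots,c_m$ in $z$, and put $H=\sum c_jy_j$. We can arrange that the numbers $H(z,0,0,\eta)$, for fixed $z$, differ pairwise by more than $3l+1$. For integers $1\le h,h'\le3l$ define
$$Z(h,h')=\{\Lambda u=H+h,\ \ \Lambda u'=H+h'\}\subset E,$$
where $\Lambda$ is a large polynomial in $z$.

Since $|H|\le\sum c_j$, all solutions $(u,u')$ are small. The contraction principle gives exactly one solution for each $(z,\eta)$, and it is nondegenerate. We may also assume that $H$ at this solution is within $1/3$ of $H(z,0,0,\eta)$. Thus $Z(h,h')_t\cong S\times\{0,1\}^m$. Under $(z,u)$ or $(z,u')$ its sheets map to graphs in $S\times(-1,1)$. Over each component of $S$, the graphs with the same $\eta$ lie together, in the order of the integers $h$ or $h'$.

*Step 4: regluing.* Let $Z$ be the disjoint union, over $1\le i\le l$, of
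$$Z(3i-1,3i-1)\ \text{ with }g=1,\qquad Z(3i-2,3i)\ \text{ with }g=y_{j_i}.$$
On both pieces put $a=\theta_te_{p_i}(z,u)$ and $b=\theta_te_{q_i}(z,u')$. Let $v_a,v_b$ be the derivatives in $u,u'$.

The regluing takes place fibrewise over $S$, on five intervals. Fix $i$ and $\eta$. The first piece joins the lower halves of the intervals $p_i,q_i$ to each other, and likewise their upper halves. The second piece cuts the two resulting arcs and reconnects them. If $g>0$, each lower end is again joined to its own upper end. If $g<0$, it is joined to the other one. No circles are created.

So the two pieces realize $(p_i\,q_i)^{\eta_{j_i}}$. By (2.1), the total permutation over all sheets is $\pi$. For $t\notin U$ we have $Z_t=\emptyset$. Now apply Proposition 2.5. $\square$

## 3. Realization

### 3.1. Nonsingular fibres

An assignment $t\mapsto M_t$ of manifolds to the points of $T$ is *constructible* if it is constant on the pieces of a finite semialgebraic partition. For compact $d$-manifolds put
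$$C=\{t:M_t\ne\emptyset\},\qquad C'=\{t:\partial M_t\ne\emptyset\},\qquad C_d=\begin{cases}C&d\text{ even},\\C'&d\text{ odd}.\end{cases}$$

**Theorem 3.1.** *Let $t\mapsto M_t$ be a constructible assignment of compact smooth $d$-manifolds. There is a family $V$ such that $V_t$ has core $M_t$ if and only if*

(a) *the closed, possibly empty, manifolds $M_t$, for generic $t\notin C'$, are all cobordant;*

(b) *$\chi(M_t)$ belongs to $J(C_d)$, and to $J^+(C_d)$ if $d\le1$.*

*Proof.* Suppose that $V$ exists. Represent a monomial of degree $d$ in its Chern classes by a zero-cycle. By Borel and Haefliger [BH], the real cycle class map takes Chern classes to Stiefel–Whitney classes. So the corresponding Stiefel–Whitney number of a compact component of $V_t$ is the number, mod 2, of real points of the cycle on that component. Counting functions are constant mod 2, and (a) follows from Thom's theorem.

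For $d$ even, $\chi(M_t)=\chi_c(V_t)$. For $d$ odd, let $\bar V=V\cup D$ be a smooth projective compactification. Then $\chi(M_t)=-\chi_c(V_t)=\chi(D_t)$, and $D_t$ is empty off $C'$. Now (b) follows from Proposition 1.1 and the fact that $V$ is finite for $d=0$ and $D$ is finite for $d=1$.

Conversely, assume (a) and (b). The case $d=0$ is trivial. Write $\chi(M_t)=\nu_{L_+}-\nu_{L_-}$ as in (b). By Lemma 2.2 there are finite schemes $L,L'$ with real points exactly over $C,C'$.

For $d\ge2$ choose nonsingular algebraic $d$-manifolds $P_\pm$ whose cores have Euler characteristic $\pm1$. For $d$ even take closed ones, by the Nash–Tognoli theorem. For $d$ odd take products of closed ones with $\mathbb R$. Put
$$V=(L_+\times P_+)\sqcup(L_-\times P_-)\sqcup\big(L\times(S^1)^d\big)\sqcup\big(L'\times(S^1)^{d-1}\times\mathbb A^1\big).$$
For $d=1$ put $V=(L_+\times\mathbb A^1)\sqcup(L\times S^1)$. The core of $V_t$ has the Euler characteristic of $M_t$. It is empty, or closed, exactly when $M_t$ is.

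For generic $t\notin C'$, the cobordism class of $V_t\sqcup M_t$ is constant and has even Euler characteristic. If it is nonzero, then $M_t$ is generically nonempty. In that case add to $V$ a fixed closed algebraic manifold in this class with Euler characteristic 0.

Partition $T$ into finitely many semialgebraic sets on which $M_t$ and the core of $V_t$ are constant. On each piece these manifolds are related by exchanges, by Lemma 2.1. Perform the exchanges one at a time, using Proposition 2.6. $\square$

### 3.2. Singular fibres

Condition (a) does not constrain the fibres with boundary. We exploit this to remove it for closed fibres as well, by allowing singular points.

Call a closed topological manifold $M$ *almost smooth* if it is empty, or if the complement of some point is homeomorphic to the interior of a compact smooth manifold $M^\circ$. This includes all smooth manifolds, and also, for example, Kervaire's non-smoothable manifold.

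We use algebraic blowing down, as in [AK]. Let $\Gamma\subset\mathbb R^a\times S^b$ be algebraic, and let $\mu\ge0$ be a polynomial on $\mathbb R^a$. Then
$$\Gamma_\mu=\{(w,\mu(w)s):(w,s)\in\Gamma\}\cup\big(\mu^{-1}(0)\times\{0\}\big)\tag{3.1}$$
is algebraic. It is defined by $|x|^2=\mu^2$ and $\mu^Nq(w,x/\mu)=0$, where $q$ runs over equations of $\Gamma$ and $N>\deg q$. Over $\mu\ne0$ it is isomorphic to $\Gamma$.

**Theorem 3.2.** *Let $t\mapsto M_t$ be a constructible assignment of almost smooth closed $d$-manifolds, $d\ge1$. There is a proper regular map $X\to T$ whose generic fibre $X_t$ is homeomorphic to $M_t$ if and only if $\chi(M_t)\in J(C)$.*

*Proof.* Necessity is Proposition 1.1. For $d=1$ use Theorem 3.1 and a smooth projective compactification. Let $d\ge2$.

The parity of $\chi(M_t)$ is generically constant. Put $P=\mathbb{RP}^d$ if it is odd, and $P=\emptyset$ otherwise. For $t\in C$ choose nonempty closed bounding manifolds $N_t,N_t'$ such that
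$$\chi(M_t^\circ\sqcup P\sqcup N_t)=1,\qquad\chi(P\sqcup N_t')=\chi(M_t)-2^m\chi(S^d).$$
Here $m$ comes from a finite scheme $L$, given by Lemma 2.2, with $L_t=\{0,1\}^m$ on $C$ and $L_t=\emptyset$ elsewhere.

Apply Theorem 3.1 over each component of $L$, assigning $M_t^\circ\sqcup P\sqcup N_t$ to the sheet $\eta=0$ and a disc to every other sheet. The hypotheses hold, since all these manifolds have nonempty boundary and Euler characteristic 1. Regard the result as a family $V_1$ over $K$. Then $V_1\to L$ is a marking which puts the ends of $V_{1,t}$ in bijection with $L_t$. Theorem 3.1 also gives a family $V_2$ with fibre $P\sqcup N_t'$ on $C$ and empty fibre elsewhere.

Compare the core of $(V_1\sqcup V_2)_t$ with $M_t^\circ$ minus $2^m-1$ open discs. They have the same boundary, and both have Euler characteristic $\chi(M_t)-(-1)^d2^m$. Their union consists of the double of $M_t^\circ$, two copies of $P$, and $N_t\sqcup N_t'$, so it bounds. By Lemma 2.1(i) and Proposition 2.6, we get a family $V$ with $V_t$ homeomorphic to $M_t$ minus $2^m$ points. It has a marking $\psi$ which puts the ends in bijection with $L_t$.

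Let $\bar V=V\cup D$ be a smooth projective compactification on which $\psi$ extends to a morphism into projective space. Since $\psi$ is bounded, it is regular on $\bar V_t$. Let $h_1,\dots,h_l$ be regular equations of $D_t$. Regard $w=(\psi,h_1,\dots,h_l)$ as a map into a sphere, by stereographic projection. Embed $\bar V_t$ in $S^b$ through projective space, and let $\Gamma$ be the graph of $w$. Let $\mu\ge0$ define the image of $L_t\times0$ in the first sphere, with coefficients polynomial on $T$.

The function $\mu(w)$ vanishes exactly on $D_t$. So the fibre of $\Gamma_\mu$ is $V_t$ with one point added at each end, which is $M_t$. The equation of the first sphere and the equation $|x|^2=\mu^2$ make the total space proper over $T$. $\square$

### 3.3. The real Milnor fibres of an ordered family

For spaces $M_\gamma$ indexed by $\gamma\in(\mathbb Z/2)^k$, $k\ge1$, define $C$, $C'$ and $C_d$ as in Section 3.1.

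**Theorem 3.3.**

(i) *Finite complexes $M_\gamma$ are homotopy equivalent to the real Milnor fibres $F_\gamma(x)$ of some $X$ and $f$ if and only if $\chi(M_\gamma)\in J(C)$.*

(ii) *Almost smooth closed $d$-manifolds $M_\gamma$, $d\ge1$, are homeomorphic to the $F_\gamma(x)$ of some $X$ and $f$ if and only if $\chi(M_\gamma)\in J(C)$.*

(iii) *Compact smooth $d$-manifolds $M_\gamma$ are diffeomorphic to the $F_\gamma(x)$ of some $X$ and $f$, with $X\setminus\{x\}$ nonsingular of dimension $d+k$, if and only if*

- *the $M_\gamma$ with $\gamma\notin C'$ are all cobordant, and*
- *$\chi(M_\gamma)$ belongs to $J(C_d)$, and to $J^+(C_d)$ if $d\le1$.*

In particular, the exponent $c(C,\gamma)$ in Theorem 1.3(i) is best possible for every $C$ and every $\gamma\in C$.

*Proof.* Necessity in (i) and (ii) is Theorem 1.3, and so is the condition $\chi\in J(C)$ in (iii). For $d$ odd, the proof of that theorem gives $2\chi(F_\gamma)=\chi(\partial F_\gamma)\in2J(C')$. The set $\widetilde F$ is finite for $d=0$, and $\partial F$ is finite for $d=1$, so Lemma 1.2(i) gives the assertion about $J^+$.

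For the cobordism condition, use the zero-cycles in the proof of Theorem 3.1 on the generic fibre of $f$. Each closed point of this fibre spreads out to an algebraic subset of $X$ with finite Milnor fibres. By Theorem 1.3(i), the number of points in these Milnor fibres is independent of $\gamma$ mod 2. So the closed $F_\gamma$ all have the same Stiefel–Whitney numbers.

For sufficiency in (iii), assign $M_\gamma$ to the orthant $\gamma$ of $T=\mathbb R^k$. By the observation before Lemma 1.2, Theorem 3.1 applies and gives a family $V\subset\mathbb A^n$, with coordinates $z$. Rescale $z$ by an element of $K$ so that the critical values of $|z|^2$ on $V_t$ are less than $|t|^2$. Let $X'\subset\mathbb R^k\times\mathbb R^n$ be the Zariski closure of the union of the generic fibres, and put $f=t$. The Milnor fibres at the origin are the cores $M_\gamma$.

Let $\Gamma\subset X'\times S^b$ be a resolution of singularities. Put $X=\Gamma_\mu$ as in (3.1), with $w=(t,z)$ and $\mu=|w|^2$. Then $X\setminus\{0\}$ is nonsingular. The squared distance to the origin on $X$ is $|w|^2+|w|^4$, so the Milnor fibres are unchanged.

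For (ii), use Theorem 3.2 and rescale so that the generic fibres lie in $|z|<|t|$. For (i), apply (iii) to smooth regular neighbourhoods of the complexes in $\mathbb R^d$, with $d$ large and even. The only closed ones are empty, so the cobordism condition holds. $\square$

### 3.4. Iterated links

If $X$ is compact and $f_i\ge0$ defines $X_i$, the link of $X_1,\dots,X_k$ in $X$ is $f^{-1}(\delta_1,\dots,\delta_k)$ [MP1, §2.3]. We obtain the following converse to [MP1, Theorem 2.8].

**Corollary 3.4.** *Let $k\ge1$.*

(i) *A finite complex has the homotopy type of a localized link of $k$ algebraic subsets if and only if $2^k$ divides its Euler characteristic. The same holds up to diffeomorphism for compact smooth manifolds with nonempty boundary.*

(ii) *An almost smooth closed manifold of positive dimension is homeomorphic to the link of $k$ algebraic subsets in a compact algebraic set if and only if $2^k$ divides its Euler characteristic.*

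(iii) *Let $t\mapsto M_t$ be a constructible assignment of nonempty almost smooth closed $d$-manifolds, $d\ge1$. It is realized generically, up to homeomorphism, by the links of $k$ algebraic subsets in the fibres of a proper regular map $X\to T$ if and only if $2^{-k}\chi(M_t)$ is generically a sum of signs of polynomials.*

*Proof.* Necessity is the case $C=\{0\}$ of Theorem 1.3. For (i), apply Theorem 3.3 with $C=\{0\}$, and define $X_i$ by $f_i^2$. Part (ii) is part (iii) with $T$ a point.

For (iii), work over $T\times(\mathbb{RP}^1)^k$, with affine coordinates $s_1,\dots,s_k$ on the last factors. Assign $M_t$ to the points where all $s_i>0$, and the empty set to the others. Call the first region $C$. The function $2^k\mathbf 1_C\operatorname{sgn}g$ is the difference of the counting functions obtained by adjoining all the $\sqrt{s_i}$, with and without $\sqrt g$. So the Euler characteristic lies in $J(C)$, and Theorem 3.2 gives $X$. Define $X_i$ by $s_i^2/(1+s_i^2)$. The link in $X_t$ is the union of the fibres over $2^k$ points, one in each orthant, and this union is homeomorphic to $M_t$. $\square$

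**Remark 3.5.** The classification up to homotopy equivalence in Theorem 3.3 needs no hypothesis on the singularities. Up to homeomorphism we have treated only manifolds. We do not classify general singular links, and we do not know whether Corollary 3.4(ii) holds for PL manifolds which are not almost smooth.
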